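\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\BB}{\mathbb B}
\newcommand{\cG}{\mathcal G}

\title[A short proof of the $L^p$-boundedness of wave operators]
{A short proof of the $L^p$-boundedness of wave operators for higher order
Schr\"odinger operators with zero singularities in low odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
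Let $H=(-\Delta)^m+V$ on $\R^n$, where $m\ge2$ and $n\le 4m-1$ is odd.
For each type of zero energy singularity, Cheng, Soffer, Wu and Yao found an
interval of exponents $p$ for which the wave operators of $H$ are bounded on
$L^p$. We give a short, self-contained proof of their theorem which treats all
types together.

We do not compute the expansion of the resolvent at zero. Its singularity is
estimated along the imaginary energy axis, using self-adjointness, and the
estimate passes to positive energies because a pole has the same order in every
direction. The low energy part of the wave operator is then built from
translations, Riesz transforms and explicit convolutions on the multiplicative
half line, and the range of $p$ is read off from their kernels.

We also reprove the sharpness of the ranges. The argument needs slightly less
decay of $V$ than the original one, and no smoothness when $n=4m-1$.
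\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Throughout, $m\ge2$ and $n$ is odd with $1\le n\le4m-1$. Let $H_0=(-\Delta)^m$ and
$H=H_0+V$ on $L^2(\R^n)$, where $V$ is real and $|V(x)|\lesssim\la x\ra^{-\beta}$.
For $\beta>1$, the theory of Agmon \cite{Ag} and Kuroda \cite{Ku} shows that $H$ has
no singular continuous spectrum, and that the wave operators
$W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and satisfy
\begin{equation}\label{intertwine}
W_\pm^*W_\pm=I,\qquad W_\pm W_\pm^*=P_{ac}(H),\qquad HW_\pm=W_\pm H_0 .
\end{equation}
Thus $L^p$ bounds for $W_\pm$ carry estimates for functions of $H_0$ over to $H$.

Cheng, Soffer, Wu and Yao \cite{CSWY} obtained such bounds for every type of
singularity at zero energy. Their proof starts from the resolvent expansion of
Cheng, Huang, Huang and Zheng \cite{CHHZ}, which requires a chain of projections
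adapted to the resonance and the inversion of an operator matrix. It continues with
pointwise estimates of oscillatory kernels in three regions. For $n>2m$ it takes the
high energy part from Erdo\u gan and Green \cite{EG22}. The purpose of this paper is
to give a proof that relies on none of these.

\subsection{The main results}
As in \cite{CSWY}, put
\[
m_n=\min\Big\{m,\ 2m-\frac{n-1}2\Big\},\qquad k_c=\max\Big\{m-\frac{n-1}2,\ 0\Big\},
\]
so that $m_n+k_c=2m-\frac{n-1}2$. Let $L^2_s=\la x\ra^{-s}L^2$ and
$\mathcal X_k=\bigcap_{s<k-m_n-1/2}L^2_s$. Then
\[
\mathcal X_1\supset\dots\supset\mathcal X_{m_n}\supset L^2\supset\mathcal X_{m_n+1}.
\]
By a \emph{solution} we mean a nonzero distributional solution of $H\phi=0$. The
following is the classification used in \cite{CSWY}.

\begin{definition}
For $1\le\kk\le m_n$, zero is a \emph{resonance of the $\kk$-th kind} if there is a
solution in $\mathcal X_\kk$ and none in $\mathcal X_{\kk+1}$. We set $\kk=m_n+1$ if
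zero is an eigenvalue. If none of these occurs, zero is \emph{regular} and we set
$\kk=0$; there is then no solution in $\mathcal X_1$.
\end{definition}

The type $\kk$ enters the proof mainly through one integer $J$. We write
\[
q=2m-n,\qquad J=\max\big\{k_c+\min\{\kk,m_n\}-1,\ 0\big\}.
\]
Note that $q$ is odd, $2q>-n$ and $q\le2J+1$, and that $J=2m-\frac{n+1}2$ when
$\kk\ge m_n$.

\begin{assumption}\label{A}
Zero is of type $\kk$, $H$ has no positive eigenvalues, and $\beta>n+4J+5$.
\end{assumption}

\begin{theorem}\label{main}
Under Assumption \ref{A}, $W_\pm\in\BB(L^p(\R^n))$ for all $1<p<p_\kk$, where
\[
p_\kk=\begin{cases}
\infty,&0\le\kk\le k_c,\\[1mm]
\dfrac n{n-2m+\kk+k_c-1},&k_c<\kk\le m_n,\\[3mm]
\dfrac{2n}{n-1},&\kk=m_n+1.
\end{cases}
\]
\end{theorem}

In the last two cases $n/p_\kk=J-q$.

\begin{remark}
Theorem \ref{main} contains all four parts of \cite[Theorem 1.5]{CSWY}. That theorem
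assumes $\beta>4m-n+4\kk+4$ for $n<2m$ and $\beta>n+4\kk+5$ for $n>2m$. Either
condition implies ours, because $n+4J+5\le4m-n+4\kk+3$ for $n<2m$, and $J\le\kk$ for
$n>2m$. The smoothness of $V$ assumed there for $n=4m-1$ is not used here.
\end{remark}

The finite exponents cannot be increased. This is also a result of \cite{CSWY}.

\begin{theorem}\label{sharp}
Let Assumption \ref{A} hold. Suppose that $k_c<\kk\le m_n$, or that $\kk=m_n+1$ and
there is a solution in $\mathcal X_{m_n}\setminus L^2$. Then
$W_\pm\notin\BB(L^p(\R^n))$ for $p_\kk<p\le\infty$.
\end{theorem}

\subsection{Further related backgrounds}
The $L^p$ theory of wave operators began with Yajima \cite{Y95} for $m=1$. For
$m=2$ and $n=3$, the regular case is due to Goldberg and Green \cite{GG} and the
singular cases to Mizutani, Wan and Yao \cite{MWY}. For $n>2m$, Erdo\u gan and Green
\cite{EG22} treated the regular case, and Erdo\u gan, Green and LaMaster \cite{EGL}
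treated a zero eigenvalue without resonances. The even dimensions $n\le4m$ are
covered in \cite{CSWY2}, again through a complete resolvent expansion.

Several of our tools have earlier sources.
\begin{itemize}
\item The weights $D_N(\lambda)$ below are a reduced form of the rescaling in
\cite{CHHZ}, where the leading matrix is inverted by rotating it to negative energy.
Using self-adjointness to limit the order of a threshold singularity is classical
\cite{JK,JN}, and so is analytic continuation through the threshold \cite{Ra}.
\item Reducing the low energy part by Taylor's formula to a model operator composed
with translations and multipliers is a method of Yajima \cite{Y20}; see also
\cite{GY}, and the structure formulas of \cite{BS}. Functions of the dilation group
appear in the formulas for wave operators in \cite{RT}.
\item At high energy we take the Fourier transform in the spectral parameter, as in
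\cite{BG}. For $n=4m-1$ we use Yajima's formula for the first Born term \cite{Y95}
and the reduction to the Laplacian from \cite{EG22}.
\item Deducing unboundedness from \eqref{intertwine} is the strategy of \cite{CSWY}.
We replace the time decay asymptotics used there by a test function.
\end{itemize}

\subsection{The outline of the proof}
Since $\overline{W_+f}=W_-\bar f$, we consider only $W=W_-$. Let $v=|V|^{1/2}$, and
let $U=1$ where $V\ge0$ and $U=-1$ elsewhere. Write $R_0(z)=(H_0-z)^{-1}$ and
$R_0^\pm=R_0(\lambda^{2m}\pm i0)$. On the sector
$\Sigma=\{\lambda\ne0:0\le\arg\lambda\le\frac\pi{4m}\}$ define
\[
M(\lambda)=U+vR_0(\lambda^{2m})v,
\]
using $R_0^+$ when $\lambda>0$. Let $\mathcal D$ be the set of $f$ with
$\hat f\in C_c^\infty(\R^n\setminus\{0\})$. It is dense in $L^2\cap L^p$ for
$1<p<\infty$. We use two more facts from \cite{Ag,Ku}, valid in the absence of
positive eigenvalues: $M(\lambda)$ is invertible on $L^2$ for all $\lambda>0$, and
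for $f,g\in\mathcal D$,
\begin{equation}\label{stat}
\la(I-W)f,g\ra=\frac m{\pi i}\int_0^\infty\lambda^{2m-1}
\big\la M(\lambda)^{-1}v(R_0^+-R_0^-)f,\ vR_0^-g\big\ra\,d\lambda .
\end{equation}
Fix a smooth $\chi$ with $\chi=1$ on $[0,\lambda_0/2]$ and
$\operatorname{supp}\chi\subset(-\lambda_0,\lambda_0)$, where $\lambda_0$ comes from
Theorem \ref{key}. Inserting $\chi(\lambda)$ and $1-\chi(\lambda)$ in \eqref{stat}
gives $I-W=W^L+W^H$, with $W^L=(I-W)\chi(|D|)$.

\subsubsection{The low energy part}
We conjugate $M(\lambda)^{-1}$ by weights that depend only on the moments of order at
most $J$, and call the result $A(\lambda)$. On the ray $\arg\lambda=\frac\pi{4m}$, the
imaginary part of $\la M(\lambda)f,f\ra$ controls these moments, and this gives
$\|A(\lambda)\|\lesssim|\lambda|^{-1/2}$. As $n$ is odd, $A$ is meromorphic up to a
small error. A pole has integer order, so there is none, and $A$ is bounded for
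small $\lambda>0$. This reduces $W^L$ to the Fourier kernels
\[
\frac{|\eta|^j|\xi|^{q-j}}{|\eta|^{2m}-|\xi|^{2m}-i0},\qquad 0\le j\le J.
\]
They are bounded on $L^p$ when $n/p>j-q$, which explains $p_\kk$.

\subsubsection{The high energy part}
On a dyadic block $\lambda\sim\Lambda$, the Fourier transform of $R_0^\pm$ in
$\lambda$ behaves like a wave propagator. Local energy estimates then bound the block
by a negative power of $\Lambda$. Only the first Born term in dimension $4m-1$ needs
a further argument.

\subsection{Notations}
We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $e_\xi(x)=e^{ix\cdot\xi}$,
$|D|=\sqrt{-\Delta}$ and $p'=p/(p-1)$. The inner product is linear in the first
slot. A norm without subscript is the norm of $L^2$ or $\BB(L^2)$, and $\HS$ is the
Hilbert--Schmidt class. Membership in $\BB(L^p)$ means an $L^p$ estimate on
$L^2\cap L^p$. The operator with kernel $|x-y|^j$ is $G_j$. We fix
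$\zeta\in C_c^\infty(\R^n)$ with $\zeta=1$ for $|x|\le4$ and $\zeta=0$ for $|x|\ge6$.

\subsection{The organization of the paper}
Section \ref{s2} collects preliminaries and states the key estimate, Theorem
\ref{key}. Theorem \ref{main} follows from the results of Sections \ref{s3} and
\ref{s4}. Theorem \ref{sharp} is proved in Section \ref{s5}, and Theorem \ref{key} in
Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Properties of the free resolvent}
We start with the standard description of the kernel.

\begin{lemma}\label{free}
For $\lambda\in\Sigma$, the kernel of $R_0(\lambda^{2m})$ is
$\lambda^{-q}\Phi(\lambda|x-y|)$, where
\[
\Phi(z)=b_0z^q+\sum_{j\ge0}c_jz^j=z^{-\frac{n-1}2}e^{iz}F(z).
\]
The series is entire, $c_j=0$ for odd $j\le q$, and $b_0|x|^q$ is a fundamental
solution of $H_0$. Moreover $|F^{(l)}(z)|\lesssim_l|z|^{-l}$ on $\Sigma$ for all
$l\ge0$.
\end{lemma}

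\begin{proof}
The kernel of $(-\Delta-\lambda^2)^{-1}$ is $\lambda^{n-2}h(\lambda|x-y|)$, with
$h(z)=\frac i4(2\pi z)^{1-\frac n2}H^{(1)}_{n/2-1}(z)$. For odd $n$ the Hankel
function gives
\[
h(z)=z^{2-n}h_1(z^2)+h_2(z^2)=z^{-\frac{n-1}2}e^{iz}P(1/z),
\]
with $h_1,h_2$ entire and $P$ a polynomial. Put $\omega=e^{i\pi/m}$. Partial
fractions give $\Phi(z)=\frac1m\sum_{k=0}^{m-1}\omega^{kn}h(\omega^kz)$. In this sum
the odd power $z^{2j-n}$, $j\ge1$, acquires the factor $\sum_k\omega^{2jk}$, which
vanishes unless $m$ divides $j$. So the only odd powers in $\Phi$ are
$z^q,z^{q+2m},\dots$, and $q+2m>0$. The fundamental solution is found by comparing
coefficients of $\lambda^0$ in
$(H_0-\lambda^{2m})\lambda^{-q}\Phi(\lambda|x|)=\delta$.

Finally, $F$ is entire because $q+\frac{n-1}2\ge0$. At infinity in $\Sigma$ it equals
$\frac1mP(1/z)$ plus the terms with $k\ge1$, which decay exponentially.
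\end{proof}

Assumption \ref{A} gives $\la x\ra^{2J+2}v\in L^2$. Together with $2q>-n$, this shows
that $vG_qv$ and $vG_jv$, $0\le j\le2J+2$, are Hilbert--Schmidt. We split
$M=M_0+E$, where
\begin{equation}\label{M0}
M_0(\lambda)=T_0+\sum_{j=0}^{2J+1}c_j\lambda^{j-q}vG_jv,\qquad T_0=U+b_0vG_qv .
\end{equation}
The negative powers of $\lambda$ have even $j$, so their coefficients have finite
rank. The tail $r(z)=\sum_{j\ge2J+2}c_jz^j$ satisfies
$|r^{(l)}(z)|\lesssim|z|^{2J+2-l}$ on $\Sigma$ for $l\le\frac{n+1}2$. This is clear
for $|z|\le1$, and for $|z|\ge1$ it follows from
$|\Phi^{(l)}(z)|\lesssim|z|^{-(n-1)/2}$. Hence
\begin{equation}\label{E}
\|E^{(l)}(\lambda)\|_\HS\lesssim|\lambda|^{2J+2-q-l},\qquad
\lambda\in\Sigma,\quad 0\le l\le\tfrac{n+1}2 .
\end{equation}

Define the moments $\mu_\alpha(f)=\int x^\alpha vf\,dx$. For $0\le N\le J+1$, let
$\Pi_N$ be the orthogonal projection of $L^2$ onto
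$\{f:\mu_\alpha(f)=0\text{ for }|\alpha|<N\}$. In particular $\Pi_0=I$.

\begin{lemma}\label{decay}
If $0\le N\le J+1$ and $f\in\Pi_NL^2$, then $G_q(vf)(x)=O(\la x\ra^{q-N})$.
\end{lemma}

\begin{proof}
For $|x|\le1$ use the Cauchy--Schwarz inequality. For $|x|>1$ we may subtract from
$|x-y|^q$ its Taylor polynomial $P_x(y)$ of degree less than $N$ at $y=0$.
Considering $|y|\le|x|/2$ and $|y|>|x|/2$ separately, and using $N,q\le2J+2$, we get
\[
\big||x-y|^q-P_x(y)\big|\lesssim|x|^{q-N}\la y\ra^{2J+2}
+|x-y|^q\mathbf 1_{\{|x-y|<|x|/2\}} .
\]
The first term is integrable against $|vf|$. By Cauchy--Schwarz the second
contributes $O(|x|^{q+(n-\beta)/2})$, and $\beta-n>2N$.
\end{proof}

\subsection{The behavior of $M(\lambda)^{-1}$ near zero}
For $N\in\{J,J+1\}$ let $Q^N_j=\Pi_j-\Pi_{j+1}$ for $j<N$, and $Q^N_N=\Pi_N$. These
projections are mutually orthogonal, their sum is $I$, and
\begin{equation}\label{cancel}
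Q_j^N(x^\gamma v)=0\qquad\text{for }|\gamma|<j.
\end{equation}
Set
\[
D_N(\lambda)=\sum_{j=0}^N\lambda^jQ_j^N,\qquad
A(\lambda)=\lambda^{-q}D_J(\lambda)M(\lambda)^{-1}D_{J+1}(\lambda).
\]
Let $\mathcal K$ be the Hilbert space $\mathbb CU\oplus\HS\subset\BB(L^2)$. Each
$Q_j^N$ has finite rank or finite corank, so multiplication by it on either side is
bounded on $\mathcal K$. Let $\mathcal S$ be the class of $C^{(n+1)/2}$ functions
$B:(0,\lambda_0)\to\mathcal K$ such that
\[
\|B(\lambda)\|_{\mathcal K}\lesssim1,\qquad
\|B^{(l)}(\lambda)\|_{\mathcal K}\lesssim\lambda^{1-l}\quad(1\le l\le\tfrac{n+1}2).
\]

\begin{theorem}\label{key}
Under Assumption \ref{A} there is $\lambda_0\in(0,\frac12)$ such that
$A\in\mathcal S$. If $\kk=0$ and $n>2m$, then also $M^{-1}\in\mathcal S$.
\end{theorem}

This is all that we need to know about zero energy. The proof is in Section \ref{s6}.

\subsection{Some criteria for $L^p$-boundedness}
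For a locally bounded function $K$ on $(\R^n\setminus\{0\})^2$, let $[K]_p$ be the
best constant in
\[
\Big|\iint K(\eta,\xi)\hat f(\xi)\overline{\hat g(\eta)}\,d\xi\,d\eta\Big|
\le[K]_p\|f\|_p\|g\|_{p'},\qquad f,g\in\mathcal D .
\]
Let $\mathcal W$ be the space of functions
$a(\eta,\xi)=\int e^{-iz\cdot\eta+iw\cdot\xi}\,d\nu(z,w)$, where $\nu$ is a finite
complex measure, normed by the total variation of $\nu$. The exponential factors only
translate $f$ and $g$, so
\begin{equation}\label{wiener}
[aK]_p\le\|a\|_{\mathcal W}[K]_p .
\end{equation}
The same holds for a distribution $K$ if $a$ is a Schwartz function. Also, for
$1<p<\infty$, multiplying $K$ by a symbol $\sigma(\eta)$ or $\sigma(\xi)$ with
$|\partial^\alpha\sigma(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$ increases $[K]_p$ by at
most a constant factor. This is Mikhlin's theorem \cite[Chapter IV]{St}.

\begin{lemma}\label{model}
Let $1<p<\infty$, $j\in\R$ and $0<j+n/p'<2m$. Then
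\[
K_{j,\varepsilon}(\eta,\xi)=\frac{|\eta|^j|\xi|^{q-j}}{|\eta|^{2m}-e^{i\varepsilon}|\xi|^{2m}}
\qquad\text{satisfies}\qquad\sup_{0<\varepsilon<1}[K_{j,\varepsilon}]_p<\infty .
\]
\end{lemma}

\begin{proof}
Let $f_0$ be the average of $f$ over the orthogonal group, so $\|f_0\|_p\le\|f\|_p$.
Polar coordinates with $|\xi|=t|\eta|$ give
\[
\int K_{j,\varepsilon}(\eta,\xi)\hat f(\xi)\,d\xi
=|S^{n-1}|\int_0^\infty\frac{t^{2m-j}}{1-e^{i\varepsilon}t^{2m}}\,\hat f_0(t\eta)\,\frac{dt}t .
\]
Up to the constant, this is the Fourier transform of
\[
\int_0^\infty\frac{t^{q-j}}{1-e^{i\varepsilon}t^{2m}}\,f_0(x/t)\,\frac{dt}t ,
\]
and the last integral converges absolutely in $L^p$. Identify radial functions in
$L^p(\R^n)$ with $L^p(\R)$ by putting $|x|=e^\rho$ and multiplying by $e^{n\rho/p}$.
The operator becomes convolution with
\[
\frac{e^{\sigma\rho}}{1-e^{2m\rho+i\varepsilon}},\qquad\sigma=2m-j-\frac n{p'}\in(0,2m).
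\]
This kernel decays exponentially for $|\rho|\ge1$, and equals
$-(2m\rho+i\varepsilon)^{-1}+O(1)$ for $|\rho|<1$. So it differs from
$-(2m\rho)^{-1}\mathbf 1_{\{\varepsilon<|\rho|<1\}}$ by a function whose $L^1$ norm is
bounded in $\varepsilon$. The truncated Hilbert transforms are uniformly bounded on
$L^p(\R)$ \cite[Chapter II]{St}.
\end{proof}

\begin{lemma}\label{bern}
If $B\in\mathcal S$, then $\chi(|\xi|)B(|\xi|)=\int e^{iy\cdot\xi}\check B(y)\,dy$ with
$\check B\in L^1(\R^n;\mathcal K)$.
\end{lemma}

\begin{proof}
The left side is bounded and compactly supported. Its derivatives of order $l$,
$1\le l\le\frac{n+1}2$, are $O(|\xi|^{1-l})$ and hence square integrable. So it lies
in $H^{(n+1)/2}(\R^n;\mathcal K)$. Apply Plancherel's theorem and Cauchy--Schwarz.
\end{proof}

\section{Low energy estimates}\label{s3}

\begin{theorem}\label{low}
Under Assumption \ref{A}, $W^L\in\BB(L^p)$ for $1<p<p_\kk$.
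\end{theorem}

We have
$\frac m{\pi i}\lambda^{2m-1}(R_0^+-R_0^-)f
=(2\pi)^{-n}\lambda^{n-1}\int_{S^{n-1}}\hat f(\lambda\omega)e_{\lambda\omega}\,d\omega$.
So \eqref{stat} gives, for $f,g\in\mathcal D$,
\begin{equation}\label{fourier}
\la W^Lf,g\ra=(2\pi)^{-2n}\lim_{\varepsilon\downarrow0}\iint
\frac{\mathcal T(\eta,\xi)}{|\eta|^{2m}-e^{i\varepsilon}|\xi|^{2m}}\,
\hat f(\xi)\overline{\hat g(\eta)}\,d\xi\,d\eta,
\end{equation}
where $\mathcal T(\eta,\xi)=\chi(|\xi|)\la M(|\xi|)^{-1}ve_\xi,ve_\eta\ra$. We first
describe $\mathcal T$.

\begin{proposition}\label{structure}
There are $a_{\alpha\gamma}\in\mathcal W$ such that
\[
\mathcal T(\eta,\xi)=\sum_{|\alpha|\le J}\ \sum_{|\gamma|\le J+1}
|\xi|^{q-|\alpha|-|\gamma|}\,\eta^\alpha\xi^\gamma\,a_{\alpha\gamma}(\eta,\xi).
\]
If $\kk=0$ and $n>2m$, then $\mathcal T\in\mathcal W$.
\end{proposition}

\begin{proof}
By the definition of $A$ and Theorem \ref{key},
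\[
M(\lambda)^{-1}=\sum_{i\le J,\ j\le J+1}\lambda^{q-i-j}A_{ij}(\lambda),\qquad
A_{ij}=Q_i^JAQ_j^{J+1}\in\mathcal S .
\]
Let $\sigma_0$ be the unit mass at $1$, and $d\sigma_j=j(1-t)^{j-1}dt$ on $[0,1]$ for
$j\ge1$. By Taylor's formula, $e_\xi(x)$ differs from
\[
\sum_{|\gamma|=j}\frac{(\sqrt{-1}\,\xi)^\gamma}{\gamma!}\int x^\gamma e_{t\xi}(x)\,d\sigma_j(t)
\]
by a polynomial in $x$ of degree less than $j$. By \eqref{cancel} this polynomial does
not contribute. Treating $e_\eta$ in the same way, we find that
$\chi(|\xi|)\la A_{ij}(|\xi|)ve_\xi,ve_\eta\ra$ is a linear combination, over
$|\alpha|=i$ and $|\gamma|=j$, of $\eta^\alpha\xi^\gamma$ times
\[
\iiint e_\xi(y)\,\big\la\check A_{ij}(y)\,x^\gamma ve_{t\xi},\ x^\alpha ve_{s\eta}\big\ra
\,dy\,d\sigma_i(s)\,d\sigma_j(t).
\]
Here $\check A_{ij}\in L^1(\R^n;\mathcal K)$ is given by Lemma \ref{bern}. The kernel of
any $B\in\mathcal K$ is an $L^2$ function plus a multiple of $U(z)\delta(z-w)$. Since
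$x^\alpha v,x^\gamma v\in L^2$, the measure $z^\alpha v(z)B(z,w)w^\gamma v(w)$ has total
variation $\lesssim\|B\|_{\mathcal K}$. The last integral is therefore an absolutely
convergent superposition of the functions
$\overline{e_\eta(sz)}\,e_\xi(tw+y)$, and it belongs to $\mathcal W$. For the second
claim, apply the same argument with $\alpha=\gamma=0$ to $M^{-1}\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By Proposition \ref{structure}, the kernel in \eqref{fourier} is a finite sum of terms
\[
\Big(\frac\eta{|\eta|}\Big)^\alpha K_{|\alpha|,\varepsilon}(\eta,\xi)
\Big(\frac\xi{|\xi|}\Big)^\gamma a_{\alpha\gamma}(\eta,\xi),\qquad|\alpha|\le J .
\]
By Lemma \ref{model}, \eqref{wiener} and Mikhlin's theorem, $W^L\in\BB(L^p)$ whenever
$1<p<\infty$ and $J+n/p'<2m$, that is, $n/p>J-q$. If $\kk>k_c$, this says $p<p_\kk$.
If $\kk\le k_c$ and $n<2m$, it always holds, because $J\le2k_c-1=q$.

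There remains the case $\kk=0$, $n>2m$, in which $q<0$ and
$\mathcal T\in\mathcal W$. Let $1<p<\infty$. Fix $c>0$ so large that
$(H_0+c)^{-1}V$ has norm at most $\frac12$ on $L^2$ and on $L^p$. Take $j=q/p'$, so
that $j+n/p'=2m/p'\in(0,2m)$. The Fourier kernel of $(H_0+c)^{-1}W^L(H_0+c)$ is, up
to a constant, the limit of
\[
\frac{|\eta|^{-j}}{|\eta|^{2m}+c}\cdot K_{j,\varepsilon}(\eta,\xi)\,\mathcal T(\eta,\xi)
\cdot|\xi|^{j-q}(|\xi|^{2m}+c)\zeta(\xi).
\]
Since $0<-j<2m$ and $j>q$, the outer factors are Mikhlin symbols. So this operator
is bounded on $L^p$. For $f\in\mathcal D$, the intertwining relation gives
\[
\big(I+(H_0+c)^{-1}V\big)W\chi(|D|)f=\chi(|D|)f-(H_0+c)^{-1}W^L(H_0+c)f .
\]
A Neumann series shows that $W\chi(|D|)$, and hence $W^L$, is bounded on $L^p$.
\end{proof}

\section{High energy estimates}\label{s4}

\begin{theorem}\label{high}
Under Assumption \ref{A}, $W^H\in\BB(L^p)$ for $1<p<\infty$.
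\end{theorem}

Only $\beta>n+5$ is used in this section. For $\varphi\in C_c^\infty(0,\infty)$ and
$\Lambda\ge1$ put
\[
\cG^\pm_\varphi(s)=\frac{\Lambda^{2m-1}}{2\pi}\int e^{-i\lambda s}
\varphi(\lambda/\Lambda)R_0^\pm\,d\lambda,\qquad s\in\R .
\]

\begin{lemma}\label{wave}
Uniformly in $\Lambda\ge1$, the operators $\cG=\cG_\varphi^\pm$ satisfy
\begin{align}
\int\|v\cG(s)f\|^2\,ds&\lesssim\|f\|_2^2,\label{w2}\\
\|v\cG(s)f\|&\lesssim\la s\ra^{\frac{n-1}2}\|f\|_\infty,\label{winf}\\
\int\la s\ra^{\frac{n-1}2}\|v\cG(s)f\|\,ds&\lesssim\Lambda^{\frac n2}\|f\|_1,\label{w1}\\
\|v\cG(s)v\|&\lesssim\la s\ra^{-\beta/2}.\label{wv}
\end{align}
\end{lemma}

\begin{proof}
With $\rho=|\xi|/\Lambda$, the Fourier multiplier of $\cG(s)$ is
\[
\frac1{2\pi}\int\frac{e^{-i\lambda\Lambda s}\varphi_\rho(\lambda)}{\rho-\lambda\mp i0}\,d\lambda,
\qquad\varphi_\rho(\lambda)=\varphi(\lambda)\frac{\rho-\lambda}{\rho^{2m}-\lambda^{2m}} .
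\]
The family $\{\varphi_\rho\}_{\rho\ge0}$ is bounded in $C_c^\infty$, and
$(\rho-\lambda\mp i0)^{-1}$ has a bounded Fourier transform in $\lambda$. Thus
$\|\cG(s)\|\lesssim1$. By Lemma \ref{free} and integration by parts, the convolution
kernel of $\cG(s)$ satisfies, for every $N$,
\begin{equation}\label{huygens}
|\cG(s,x)|\lesssim_N\Lambda^{\frac{n+1}2}|x|^{-\frac{n-1}2}
\big\la\Lambda(|x|-|s|)\big\ra^{-N}.
\end{equation}

Fix $z\in\R^n$ and put $w(y)=\la|y-z|-|s|\ra^{-n}$. On the part of $f$ supported in
$||y-z|-|s||\le2$ we use $\|\cG(s)\|\lesssim1$. For $y$ outside this shell and
$|x-z|<1$, \eqref{huygens} gives
\[
|\cG(s,x-y)|\lesssim w(y)\,|x-y|^{-\frac{n-1}2}\la|x-y|-|s|\ra^{-1},
\]
and the factor after $w(y)$ is bounded in $L^2_y$ uniformly in $s$. Hence the $L^2$
norm of $\cG(s)f$ on $\{|x-z|<1\}$ is $\lesssim\|wf\|$. Integrating in $z$ gives
\[
\|v\cG(s)f\|^2\lesssim\iint\la z\ra^{-\beta}\la|y-z|-|s|\ra^{-2n}|f(y)|^2\,dy\,dz,
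\]
which implies \eqref{w2} and \eqref{winf}.

For \eqref{w1}, Minkowski's inequality reduces us to $f=\delta_y$. By Cauchy--Schwarz
in $s$ and \eqref{huygens}, the square of the left side is at most a constant times
\[
\iint\la|s|-|y|\ra^2\la s\ra^{n-1}v(x)^2|\cG(s,x-y)|^2\,ds\,dx
\lesssim\Lambda^n\int\la x\ra^{2-\beta}\frac{\la x-y\ra^{n-1}}{|x-y|^{n-1}}\,dx
\lesssim\Lambda^n .
\]

For \eqref{wv}, let $|s|\ge2$ and $v_1=v\mathbf 1_{\{|x|\le|s|/4\}}$. Then
$\|v-v_1\|_\infty\lesssim|s|^{-\beta/2}$, while
$\|v_1\cG(s)v_1\|_\HS\lesssim_N|s|^{-N}$ by \eqref{huygens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
\emph{Step 1: dyadic blocks.}
Since $\beta>n+5$, \eqref{wv} and Fourier inversion give
$\|\partial_\lambda^l(vR_0^+v)\|\lesssim\lambda^{1-2m}$ for $\lambda\ge\lambda_0/4$ and
$l\le\frac{n+3}2$. As $M(\lambda)$ is invertible for every $\lambda>0$, the same bounds
hold for $\Gamma(\lambda)=M(\lambda)^{-1}-U$.

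Let $\psi(\lambda)=\chi(\lambda/2)-\chi(\lambda)$ for $\lambda>0$. Choose
$\varphi\in C_c^\infty(\lambda_0/4,\infty)$ equal to $1$ on
$\operatorname{supp}\psi\subset(0,1)$. Integration by parts gives
\[
\varphi(\lambda/\Lambda)\Gamma(\lambda)=\int e^{i\lambda t}\check\Gamma(t)\,dt,\qquad
\|\check\Gamma(t)\|\lesssim\Lambda^{2-2m}\la t\ra^{-\frac{n+3}2}.
\]
We have $W^H=\sum_{\Lambda=1,2,4,\dots}(B_\Lambda+C_\Lambda)$. Here $B_\Lambda$ and
$C_\Lambda$ are obtained from \eqref{stat} by inserting $\psi(\lambda/\Lambda)$ and
replacing $M^{-1}$ by $U$ and by $\Gamma$, respectively. Put
$\psi_1=\lambda^{2m-1}\psi$ and
\[
f^\sharp(s)=v\big(\cG^+_{\psi_1}-\cG^-_{\psi_1}\big)(s)f,\qquad
g^\sharp(s)=v\cG^-_\varphi(s)g .
\]
By Parseval's identity,
\begin{align*}
|\la B_\Lambda f,g\ra|&\lesssim\Lambda^{1-2m}\int\|f^\sharp(s)\|\,\|g^\sharp(s)\|\,ds,\\
|\la C_\Lambda f,g\ra|&\lesssim\Lambda^{3-4m}\iint\la t\ra^{-\frac{n+3}2}
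\|f^\sharp(s-t)\|\,\|g^\sharp(s)\|\,ds\,dt .
\end{align*}
By \eqref{w2}, both operators are bounded on $L^2$, and
$\|B_\Lambda\|\lesssim\Lambda^{1-2m}$. Next apply \eqref{winf} to one factor and
\eqref{w1} to the other, noting that $\la s\ra/\la s-t\ra$ and its reciprocal are
$\lesssim\la t\ra$. For $p=1,\infty$, and hence for all $p$, we get
\[
\|B_\Lambda\|_{\BB(L^p)}\lesssim\Lambda^{\frac n2+1-2m},\qquad
\|C_\Lambda\|_{\BB(L^p)}\lesssim\Lambda^{\frac n2+3-4m}.
\]
The second exponent is always negative. The first is negative for $n\le4m-3$, which
proves the theorem in those dimensions.

\emph{Step 2: the first Born term for $n=4m-1$.}
It suffices to show that $\|B_\Lambda\|_{\BB(L^p)}\lesssim1$ for all $1<p<\infty$.
Interpolation with the $L^2$ bound then gives a negative power of $\Lambda$.

As in \eqref{fourier}, the Fourier kernel of $B_\Lambda$ is a constant times
\[
\hat V(\eta-\xi)\,\frac{\psi(|\xi|/\Lambda)}{|\eta|^{2m}-|\xi|^{2m}-i0}.
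\]
Write $V=V_1+V_2$ with $\hat V_1=\zeta(\cdot/\Lambda)\hat V$. In the term with $V_2$ we
have $|\eta|\ge3\Lambda$, and in the term with $V_1$ we have $|\eta|\le7\Lambda$. So the
kernel equals
\[
\Lambda^{2-2m}a_1\Big(\frac\eta\Lambda,\frac\xi\Lambda\Big)
\frac{\hat V_1(\eta-\xi)}{|\eta|^2-|\xi|^2-i0}
+\Lambda^{-2m}a_2\Big(\frac\eta\Lambda,\frac\xi\Lambda\Big)\hat V_2(\eta-\xi),
\]
where
\[
a_1=\psi(|\xi|)\zeta(\eta/2)\frac{|\eta|^2-|\xi|^2}{|\eta|^{2m}-|\xi|^{2m}},\qquad
a_2=\psi(|\xi|)\frac{1-\zeta(2\eta)}{|\eta|^{2m}-|\xi|^{2m}} .
\]
Here $a_1\in C_c^\infty(\R^{2n})$, and $a_2$ lies in every Sobolev space $H^N(\R^{2n})$
because $n<4m$. Both belong to $\mathcal W$, whose norm is dilation invariant. Since
$[\hat V_2(\eta-\xi)]_p\lesssim\|V_2\|_\infty\lesssim1$, by \eqref{wiener} it remains to
prove
\begin{equation}\label{born}
\Big[\frac{\hat V_1(\eta-\xi)}{|\eta|^2-|\xi|^2-i0}\Big]_p\lesssim\Lambda^{2m-2}.
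\end{equation}
We follow \cite{Y95}. Put $\eta-\xi=r\omega$ with $|\omega|=1$, and use
\[
\frac1{|\eta|^2-|\xi|^2-i\varepsilon}
=\frac ir\int_0^\infty e^{-it(r+2\omega\cdot\xi)-\varepsilon t/r}\,dt .
\]
Integrate in $\xi$ and let $\varepsilon\downarrow0$ by dominated convergence. The
operator in \eqref{born} is then seen to be a constant multiple of
\[
f\mapsto\int_{S^{n-1}}\int_0^\infty\Theta(\omega\cdot x-t,\omega)f(x-2t\omega)\,dt\,d\omega,
\qquad\Theta(s,\omega)=\int_0^\infty e^{irs}r^{n-2}\hat V_1(r\omega)\,dr .
\]
With $s=\omega\cdot x-t$, the argument of $f$ is $x-2(\omega\cdot x)\omega+2s\omega$,
which is an isometry in $x$. So the $L^p$ norm of the operator is at most
$\|\Theta\|_{L^1(\R\times S^{n-1})}$. Since $n\ge7$ and $r\le6\Lambda$ on the support of
$\hat V_1$, Cauchy--Schwarz and Plancherel give
\[
\|\Theta\|_{L^1}\lesssim\|\la s\ra\Theta\|_{L^2}
\lesssim\Lambda^{\frac{n-3}2}\|\hat V\|_{H^1}\lesssim\Lambda^{2m-2}. \qedhere
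\]
\end{proof}

Theorems \ref{low} and \ref{high} prove Theorem \ref{main}.

\section{Proof of Theorem \ref{sharp}}\label{s5}

We need the following fact, whose proof is the classical argument of Birman
\cite{Bi}.

\begin{lemma}\label{finite}
The projection $I-P_{ac}(H)$ has finite rank.
\end{lemma}

\begin{proof}
Its range is spanned by eigenfunctions with eigenvalues $\le0$. Every $u$ in it
therefore satisfies $\||D|^mu\|\le\|vu\|$. By \eqref{cancel},
$\|\Pi_{k_c}ve_\xi\|\lesssim|\xi|^{k_c}$, and $k_c-m>-\frac n2$. So the low frequency
part of $|D|^{-m}v\Pi_{k_c}$ is Hilbert--Schmidt. The high frequency part is compact,
since $|\xi|^{-m}$ and $v$ tend to zero at infinity. Hence
$\||D|^{-m}vf\|\le\frac12\|f\|$ on a subspace of $L^2$ of finite codimension. If $vu$
lies in this subspace, then
\[
\|vu\|^2=\la|D|^mu,|D|^{-m}v^2u\ra\le\tfrac12\|vu\|^2 .
\]
So $vu=0$, and then $u=0$. This bounds the dimension of the range.
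\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $d=n/p_\kk=J-q$. By hypothesis there is a solution
$\phi\in\mathcal X_{\min\{\kk,m_n\}}=\bigcap_{s<d-n/2}L^2_s$. We may take
$\phi\notin L^2$. This is immediate unless $\kk=m_n$. In that case suppose
$\phi\in L^2$ and put $f=Uv\phi$. Then $|\xi|^{-2m}\widehat{vf}=-\hat\phi\in L^2$, which
forces $\mu_\alpha(f)=0$ for $|\alpha|\le2m-\frac{n+1}2=J$. By Lemma \ref{decay},
$G_q(vf)=O(\la x\ra^{-(n+1)/2})$. The function $\phi+b_0G_q(vf)$ is in $L^2$ and is
annihilated by $H_0$, so it vanishes. Thus $\phi\in\mathcal X_{m_n+1}$, which is
excluded.

Put $\phi_R=\zeta(x/R)\phi$ for large $R$. Assumption \ref{A} implies $\beta>2m$, so
$|V|\lesssim R^{-2m}$ on $\{3R<|x|<7R\}$. The rescaled interior elliptic estimate on
this annulus controls $H\phi_R=[H_0,\zeta(x/R)]\phi$. For every $\varepsilon>0$ it gives
\[
\|(H+R^{-2m})\phi_R\|\lesssim R^{-2m}\|\phi\|_{L^2(|x|<7R)}
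\lesssim R^{-2m+\frac n2-d+\varepsilon}.
\]
Suppose that $W\in\BB(L^p)$ for some $p>n/d$. Then $p>2$. By \eqref{intertwine},
\[
P_{ac}(H)\phi_R=W(H_0+R^{-2m})^{-1}W^*(H+R^{-2m})\phi_R .
\]
As $n<4m$, Sobolev embedding and scaling bound the norm of $(H_0+R^{-2m})^{-1}$ from
$L^2$ to $L^p$ by $CR^{2m-\frac n2+\frac np}$. Hence, for small $\varepsilon$,
\[
\|P_{ac}(H)\phi_R\|_p\lesssim R^{\frac np-d+\varepsilon}\to0 .
\]
So $(I-P_{ac}(H))\phi_R\to\phi$ in $L^2_{loc}$. By Lemma \ref{finite} these functions
lie in a fixed finite dimensional subspace of $L^2$, and such a subspace is closed in
$L^2_{loc}$. Therefore $\phi\in L^2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{s6}

\subsection{The estimate at zero energy}
The hypothesis on the resonance type is used only in the next lemma. Put
$a=\max\{q-J,0\}$, so that $a\le J+1$.

\begin{lemma}\label{fred}
If $\kk\le m_n$, then for all $f\in L^2$,
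\[
\|f\|\lesssim\|\Pi_aT_0f\|+\sum_{|\alpha|<k_c+\kk}|\mu_\alpha(f)| .
\]
\end{lemma}

\begin{proof}
Let $N=k_c+\kk$. Then $N\le J+1$, with equality if $a>0$. Since $\Pi_aT_0$ is a compact
perturbation of $U$, it suffices to show that the right side vanishes only for $f=0$.
So let $f\in\Pi_NL^2$ and $T_0f=Pv$, where $P$ is a polynomial of degree less than
$a$ (and $P=0$ if $a=0$). Put
\[
\phi=P-b_0G_q(vf).
\]
Then $Uf=v\phi$, so $V\phi=vf=-H_0\phi$. By Lemma \ref{decay},
$\phi=O(\la x\ra^{q-N})$. As $q-N=m_n-\kk-\frac{n+1}2$, this puts $\phi$ in
$\mathcal X_{\kk+1}$, where there is no solution. Hence $\phi=0$ and $f=Uv\phi=0$.
\end{proof}

\subsection{The estimate at imaginary energy}

\begin{lemma}\label{ray}
Let $\lambda=\kappa e^{i\pi/4m}$ with $\kappa>0$ small. Then $M(\lambda)$ is invertible
and $\|A(\lambda)\|\lesssim\kappa^{-1/2}$.
\end{lemma}

\begin{proof}
Let $f\in L^2$ and $h=M(\lambda)f$, and put
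\[
X=\|D_J(\kappa)f\|,\qquad Y=\kappa^q\|D_{J+1}(\kappa)^{-1}h\|,\qquad
Z=\|D_{J+1}(\kappa)f\| .
\]
These norms do not change if $\kappa$ is replaced by $\lambda$ in $D_N$. Since
$M(\lambda)-U$ is compact, it suffices to prove $X\lesssim\kappa^{-1/2}Y$. The norm
$\|(I-\Pi_{j+1})f\|$ is comparable to $\sum_{|\alpha|\le j}|\mu_\alpha(f)|$. Therefore
\begin{equation}\label{norms}
Z\sim\sum_{|\alpha|\le J}\kappa^{|\alpha|}|\mu_\alpha(f)|+\kappa^{J+1}\|f\|,\qquad
\kappa^J\|f\|\le X\le Z+\kappa^J\|f\| .
\end{equation}

\emph{Step 1: the moments.} Since $\lambda^{2m}=i\kappa^{2m}$ and $U$ is real,
\begin{equation}\label{im}
\kappa^{2m}\|R_0(\lambda^{2m})vf\|^2=\operatorname{Im}\la h,f\ra\le\kappa^{-q}YZ .
\end{equation}
By Plancherel, the left side is
$\gtrsim\kappa^{-q}\int_{|\xi|<1}|\widehat{vf}(\kappa\xi)|^2d\xi$. For $|\xi|<1$,
\[
\widehat{vf}(\kappa\xi)=\sum_{|\alpha|\le J}\frac{(-i\kappa\xi)^\alpha}{\alpha!}\mu_\alpha(f)
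+O(\kappa^{J+1}\|f\|).
\]
All norms on polynomials of degree at most $J$ are equivalent. So \eqref{norms} gives
$Z\lesssim(YZ)^{1/2}+\kappa X$, and hence
\begin{equation}\label{Z}
Z\lesssim Y+\kappa X .
\end{equation}

\emph{Step 2: the norm of $f$.} We claim that
\begin{equation}\label{f}
\kappa^J\|f\|\lesssim Y+Z+\kappa^{-1/2}(YZ)^{1/2}.
\end{equation}

Suppose first that $\kk=m_n+1$. Then $J\ge q$, so $\kappa^J\|h\|\le Y$. Also
$m+\frac q2=J+\frac12$, so \eqref{im} gives
$\kappa^J\|R_0(\lambda^{2m})vf\|\le\kappa^{-1/2}(YZ)^{1/2}$. Now \eqref{f} follows from
$f=Uh-UvR_0(\lambda^{2m})vf$.

Suppose next that $\kk\le m_n$. By \eqref{M0} and \eqref{E}, $h-T_0f$ equals
$O(\kappa\|f\|)$ plus a fixed linear combination of the vectors
\[
\lambda^{|\alpha|+|\gamma|-q}\mu_\alpha(f)\,x^\gamma v,\qquad|\alpha|+|\gamma|<q .
\]
The projection $\Pi_a$ annihilates those with $|\gamma|<a$. In the others
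$|\gamma|\ge q-J$, so $|\alpha|<J$ and the coefficient is at most
$\kappa^{|\alpha|-J}|\mu_\alpha(f)|$. Thus $\kappa^J\|\Pi_a(h-T_0f)\|\lesssim Z$.
Moreover, since $q-J\le a\le J+1$,
\[
\kappa^J\|\Pi_ah\|\le\kappa^{J+a}\|D_{J+1}(\kappa)^{-1}h\|\le Y .
\]
Lemma \ref{fred} and \eqref{norms} give $\kappa^J\|f\|\lesssim Y+Z$, which proves
\eqref{f}.

Combining \eqref{norms}, \eqref{Z} and \eqref{f}, we obtain
$X\lesssim\kappa^{-1/2}Y+\kappa X+(XY)^{1/2}$. For small $\kappa$ this gives
$X\lesssim\kappa^{-1/2}Y$.
\end{proof}

\subsection{Passage to positive energy}
We use the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS}. It states the
following. Let $C(\lambda)$ be a meromorphic family of compact operators on a connected
open set, and suppose that the coefficients of its principal parts have finite rank.
If $I+C(\lambda)$ is invertible at one point, then its inverse is meromorphic.

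\begin{proof}[Proof of Theorem \ref{key}]
Write
\[
\lambda^qD_{J+1}^{-1}MD_J^{-1}=\mathbb M_0+\mathbb E,
\]
where the two terms come from $M_0$ and $E$. The inverse of the left side is $A$. By
\eqref{E},
\begin{equation}\label{EE}
\|\mathbb E^{(l)}(\lambda)\|_\HS\lesssim|\lambda|^{1-l},\qquad
\lambda\in\Sigma,\quad|\lambda|\le1,\quad l\le\tfrac{n+1}2 .
\end{equation}
On the ray of Lemma \ref{ray} we have $\|A\mathbb E\|\lesssim\kappa^{1/2}$. So
$A_0=\mathbb M_0^{-1}=(I-A\mathbb E)^{-1}A$ exists there for small $\kappa$, and
\begin{equation}\label{half}
\|A_0(\kappa e^{i\pi/4m})\|\lesssim\kappa^{-1/2}.
\end{equation}
In particular $M_0$ is invertible at some point. By \eqref{M0}, the meromorphic
Fredholm theorem applies to $UM_0$, so $M_0^{-1}$ is meromorphic on $\mathbb C$. The
identity $M_0^{-1}=U-U(M_0-U)M_0^{-1}$ shows that it is meromorphic with values in
$\mathcal K$. Hence so is $A_0=\lambda^{-q}D_JM_0^{-1}D_{J+1}$. A pole at zero would
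force growth of order at least $|\lambda|^{-1}$ along every ray, which \eqref{half}
forbids. Therefore $A_0$ is holomorphic near zero, and $A_0\in\mathcal S$ if
$\lambda_0$ is small.

Decrease $\lambda_0$ so that $\|A_0\mathbb E\|\le\frac12$ on $(0,\lambda_0)$. Then
$A=(I+A_0\mathbb E)^{-1}A_0$ on this interval, and differentiation gives
$\|A^{(l)}\|\lesssim\lambda^{-l}$ for $l\le\frac{n+1}2$. Finally
\[
A=A_0-A\,\mathbb E\,A_0 ,
\]
so \eqref{EE} and Leibniz's rule give $A\in\mathcal S$.

If $\kk=0$ and $n>2m$, then $a=k_c=0$, and Lemma \ref{fred} shows that $T_0$ is
injective, hence invertible. Now $M_0$ is a polynomial with $M_0(0)=T_0$, so
$M_0^{-1}$ is holomorphic near zero with values in $\mathcal K$. Also $E$ satisfies
\eqref{EE}. The previous paragraph, with $M^{-1},M_0^{-1},E$ in place of
$A,A_0,\mathbb E$, gives $M^{-1}\in\mathcal S$.
\end{proof}

\end{document}
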